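\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AF}{\|A\|_{\mathrm{F}}}
\newcommand{\bigO}[1]{\mathcal{O}\left(#1\right)}
\DeclareMathOperator{\SQ}{SQ}
\DeclareMathOperator{\Q}{Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}

\title{A short proof of the quantum-inspired linear regression theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gily\'en, Song, and Tang [Quantum'22] that low-rank linear regression can be solved classically in time independent of the dimension, given length-squared sampling access to the matrix.
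The proof covers the whole theorem: complex matrices, arbitrary right-hand sides, regularization, and sample and query access to the solution.

We run stochastic gradient descent with step sizes proportional to $1/t$ and bound a single quantity, the expected sum of the squared norms of the vectors added in one step.
This bound makes the error telescope, and it also controls the cost of sampling from the output.
The proof needs no preprocessing of the right-hand side, no perturbation argument, and no separate moment calculation for the sampler.
It also removes the logarithms from the running time and the sparsity, and lowers the sampling cost by a polynomial factor.
\end{abstract}

\section{Introduction}

Quantum algorithms can prepare the solution of a linear system as a quantum state in time poly-logarithmic in the dimension~\cite{hhl,cgj}.
When the matrix has low rank and is stored in a data structure that supports state preparation, classical algorithms using the same data structure are only polynomially slower~\cite{tang,cglltw}.
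These ``quantum-inspired'' algorithms limit the speedup that quantum machine learning can offer, so it is useful to know how little is needed to prove them correct.

We consider regularized linear regression, for which Gily\'en, Song, and Tang~\cite{gst} gave an algorithm based on stochastic gradient descent (SGD).
Their proof has three stages.
It shows that SGD converges.
It then follows the coefficients of the iterates in a second norm, to show that the output can be sampled.
Finally, it replaces the right-hand side by a sparse vector and carries both conclusions across this perturbation.
Chen et al.~\cite{chen} later gave an elementary analysis for consistent systems without regularization, in a stronger access model, which retains the first two stages.

Our main result is a proof of the general theorem from one moment calculation.
Decreasing step sizes reduce the first stage to a telescoping inequality and make the third unnecessary.
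Measuring the output by the sum of the norms of its terms reduces the second stage to an application of Cauchy--Schwarz.

\subsection{Our model}

We use the model of~\cite{gst}.

\begin{definition}[Access to a vector]
$\Q(v)$ denotes the ability to read any entry of $v$ (\textsc{Query}).
$\SQ(v)$ adds the ability to draw an index $j$ with probability $|v_j|^2/\|v\|^2$ (\textsc{Sample}) and to obtain $\|v\|$ (\textsc{Norm}).
The cost of the slowest of these operations is $\mathcal{T}(v)$.
\end{definition}

\begin{definition}[Access to a matrix]
$\SQ(A)$ denotes the ability to read the entries, the row norms, and the Frobenius norm of $A\in\C^{m\times n}$, and to draw two kinds of samples.
$\textsc{Sample1}()$ returns a row index $i$ with probability $p_i:=\|A_{i,*}\|^2/\AF^2$, and $\textsc{Sample2}(i)$ returns a column index $j$ with probability $|A_{i,j}|^2/\|A_{i,*}\|^2$.
\end{definition}

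Arithmetic and operations on the input take constant time.
As in~\cite{gst}, \textsc{Norm} on an output vector $x$ need only return a number in $[0.9\|x\|,1.1\|x\|]$, and each call to \textsc{Sample} or \textsc{Norm} on $x$ may fail with probability $0.01$.

\paragraph{Notations.}
We write $\|A\|$ for the operator norm, $A^+$ for the pseudoinverse, and $\sigma:=\|A^+\|^{-1}$ for the least non-zero singular value.
The vector $a_i:=(A_{i,*})^\dagger\in\C^n$ is the conjugate transpose of row $i$, so that $A^\dagger v=\sum_i v_ia_i$.
The relation $g\lesssim h$ means $g=\mathcal{O}(h)$.

\subsection{Our results}

\begin{problem}[Regression with regularization]
Given $A\in\C^{m\times n}$, $b\in\C^m$, and $\lambda\ge0$, approximate $x^*:=(A^\dagger A+\lambda I)^+A^\dagger b$, the shortest minimizer of $\|Ax-b\|^2+\lambda\|x\|^2$.
\end{problem}

We assume $x^*\neq0$ and abbreviate
\[
\mu:=\sigma^2+\lambda,\qquad \beta:=\frac{\|b\|^2}{\|A\|^2\|x^*\|^2}.
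\]
Following~\cite{gst}, we treat $\|A\|$, $\sigma$, and $\|b\|/\|x^*\|$ as known.
The proof is unchanged if $\sigma$ is replaced throughout by a positive lower bound, $\|A\|$ by an upper bound not exceeding $\AF$, and $\|b\|/\|x^*\|$ by any upper bound.

\begin{definition}[Sparse description]
A \emph{term} is a vector $wa_i$, stored as the pair $(i,w)$.
A \emph{$d$-sparse description} of $x$ is a list of at most $d$ terms whose sum is $x$.
Its \emph{weight} is the sum of the norms of these terms.
\end{definition}

Such a list specifies a $d$-sparse vector $v$ with $x=A^\dagger v$, which is the form of output used in~\cite{gst}.
Merging terms that come from the same row cannot increase the length or the weight, so our bounds apply equally to $v$.
An entry of $x$ can be computed from the list in $\mathcal{O}(d)$ time.

\begin{algorithm}[ht]
\caption{Quantum-inspired regression with decreasing step sizes}\label{alg}
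\begin{algorithmic}[1]
\REQUIRE $\SQ(A)$, $\Q(b)$, $\lambda$, $\eps$.
\STATE Set $B:=\lceil\beta\rceil$, \ $C:=\big\lceil\AF^2/\|A\|^2\big\rceil$, \ $\tau:=\big\lceil(3\AF\|A\|+\lambda)^2/\mu^2\big\rceil$, \ $T:=\tau\lceil20/\eps^2\rceil$.
\STATE Set $x^{(\tau)}:=0$, described by the empty list.
\FOR{$t=\tau+1,\dots,T$}
\STATE\label{line:first} Independently draw $r_0,\dots,r_B$ by $\textsc{Sample1}()$, and then $c_1,\dots,c_C$ by $\textsc{Sample2}(r_0)$.
\STATE Compute $\displaystyle z:=\frac1C\sum_{j=1}^C\frac{\|a_{r_0}\|^2}{|A_{r_0,c_j}|^2}\,A_{r_0,c_j}\,x^{(t-1)}_{c_j}$.
\STATE\label{line:last} Form the terms $\displaystyle y_0:=-\frac{z}{p_{r_0}}\,a_{r_0}$ and $\displaystyle y_k:=\frac{b_{r_k}}{B\,p_{r_k}}\,a_{r_k}$ for $k=1,\dots,B$.
\STATE Rescale the list and append $B+1$ terms, to obtain
\[
x^{(t)}:=\Big(1-\frac{\lambda}{\mu t}\Big)x^{(t-1)}+\frac1{\mu t}\sum_{k=0}^By_k .
\]
\ENDFOR
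\RETURN the list describing $x:=x^{(T)}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main result]\label{thm:main}
Let $\lambda\lesssim\AF\|A\|$ and $0<\eps\le1/2$.
Given $\SQ(A)$ and $\Q(b)$, Algorithm~\ref{alg} takes
\[
\bigO{\frac{\AF^6\|A\|^2}{\mu^4\eps^4}(1+\beta)}\ \text{time and returns an}\ \bigO{\frac{\AF^2\|A\|^2}{\mu^2\eps^2}(1+\beta)}\text{-sparse}
\]
description of a vector $x$.
With probability at least $0.9$, we have $\|x-x^*\|\le\eps\|x^*\|$ and the description provides $\SQ(x)$ with
\[
\mathcal{T}(x)=\bigO{\frac{\AF^4\|A\|^4}{\mu^4\eps^2}(1+\beta)^2\log^2\frac1\eps}.
\]
\end{theorem}

For larger $\eps$, run the algorithm with $\eps=1/2$.
Writing $L:=\log\frac1\eps$, the bounds of~\cite[Theorem~1.4]{gst} on time, sparsity, and $\mathcal{T}(x)$ are, up to constants,
\begin{equation}\label{eq:gst}
\frac{\AF^6\|A\|^2}{\mu^4\eps^4}(\beta+L)L,\qquad
\frac{\AF^2\|A\|^2}{\mu^2\eps^2}(\beta+L),\qquad
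\frac{\AF^6\|A\|^6}{\mu^6\eps^4}L^2(\beta^2+L^2)\Big(\frac{\beta\|A\|^2}{\AF^2}+1\Big).
\end{equation}
Theorem~\ref{thm:main} implies all three, since $L\gtrsim1$ and $\mu\lesssim\AF\|A\|$.
The last is improved by a factor of at least $\AF^2\|A\|^2/(\mu^2\eps^2)$.

Algorithm~\ref{alg} differs from the algorithm of~\cite{gst} in its step sizes and in drawing fresh samples of $b$ at every step.
Appendix~\ref{app} shows that our lemmas also prove~\eqref{eq:gst} for their algorithm.
The proof of Theorem~\ref{thm:main} does not use the appendix.

\paragraph{Challenges.}
There are three obstacles to a direct analysis.
\begin{itemize}
\item \emph{The vector $b$ is dense.}
With a constant step size, resampling $b$ in each step leads to a factor $\beta L$ in the sparsity, where~\eqref{eq:gst} allows only $\beta+L$.
Step sizes $1/(\mu t)$ lose no logarithm, so the sampling error in $b$ can be treated as ordinary gradient noise.
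\item \emph{The noise grows with the iterate.}
We start the clock at $t=\tau$.
The inductive bound on the error is then also a bound on the size of the iterate.
\item \emph{The terms of the output may cancel}, which slows down rejection sampling.
We use a sampler whose cost is governed by the weight.
The new terms in each step are the independent pieces of the stochastic gradient, whose norms we have already bounded in proving convergence.
\end{itemize}

\subsection{Discussion}

\paragraph{Comparisons to prior work.}
The ingredients are known, and our contribution is the way they are combined.
Length-squared sampling is due to Frieze, Kannan, and Vempala~\cite{fkv}.
The estimator $z$ and rejection sampling from a combination of rows are due to Tang~\cite{tang}.
Our sampler picks terms in proportion to their norms, where Tang's uses squared norms; this weighting is familiar from linear combinations of unitaries~\cite{cw}.
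Sparse descriptions of SGD iterates, the term $y_0$, the choice of $C$, and the idea of bounding cancellation one step at a time all come from~\cite{gst}.
The $\mathcal{O}(1/t)$ rate for step sizes of order $1/t$, with or without a shifted clock, is classical in stochastic optimization~\cite{rss,bcn}.
Epperly, Goldshlager, and Webber~\cite{egw} obtain this rate for least squares and ridge regression by tail averaging, with an algorithm that reads entire rows.

\paragraph{Comparison to \cite{chen}.}
The simplest earlier analysis we know is that of Chen, Kim, Ray, Chakrabarti, Herman, and Kumar, which builds on the Kaczmarz approach of Shao and Montanaro~\cite{sm}.
It treats real systems with $\lambda=0$ and $Ax^*=b$, and it also assumes access to the column norms of $A$.
In that setting it already avoids sparsifying $b$.
It uses two moment lemmas for the error and two more for a recurrence in a diagonally weighted norm, which bounds the sampling cost.
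We use one moment lemma and one recurrence, and need none of the extra assumptions.
Where their algorithm applies, it builds a sparser description than ours, in the better time $\tilde{\mathcal{O}}(\AF^4\|A\|^2/(\sigma^6\eps^2))$.

\paragraph{Outlook.}
We have not tried to optimize the running time.
Sketching~\cite{cchlw} and the Clenshaw recurrence~\cite{bt} also give a quartic dependence on $\AF$, through more involved arguments.
Chakrabarti, Herman, Kim, and Ozgul~\cite{chko} recently showed that quartic dependence is necessary, up to a logarithm.
It would be interesting to reach it for the general problem with a proof as short as the one below.

\section{Proofs}

Let $H:=A^\dagger A+\lambda I$, so that $Hx^*=A^\dagger b$, and let $V$ be the image of $A^\dagger$.
The subspace $V$ contains $x^*$ and every term.
It is invariant under $H$, whose eigenvalues on $V$ lie in $[\mu,\|A\|^2+\lambda]$.
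The number $(3\AF\|A\|+\lambda)/\mu$ is at least $(\|A\|^2+\lambda)/\mu\ge1$, and $\tau$ is at least its square.
Hence
\begin{equation}\label{eq:tau}
\mu I\preceq H\preceq\tau\mu I\ \text{ on }V,\qquad\text{and}\qquad 9\AF^2\|A\|^2\le\tau\mu^2 .
\end{equation}

\subsection{Error analysis of stochastic gradient descent}

\begin{lemma}\label{lem:moments}
Fix $x\in\C^n$ and an integer $B\ge1$, and run lines~\ref{line:first}--\ref{line:last} with $x$ in place of $x^{(t-1)}$.
Then $y_0,\dots,y_B$ are independent, and
\begin{align*}
\E[y_0]&=-A^\dagger Ax, & \E\|y_0\|^2&\le2\AF^2\|A\|^2\|x\|^2,\\
\sum_{k=1}^B\E[y_k]&=A^\dagger b, & \sum_{k=1}^B\E\|y_k\|^2&\le\frac{\AF^2\|b\|^2}{B}.
\end{align*}
\end{lemma}

\begin{proof}
The terms use disjoint sets of samples, so they are independent.
Below, $i$ ranges over the non-zero rows, for which $\|a_i\|^2/p_i=\AF^2$.
For $k\ge1$, we have $\E[y_k]=\frac1B\sum_ib_ia_i$ and $\E\|y_k\|^2=\frac{1}{B^2}\AF^2\sum_i|b_i|^2$, which gives the second line.

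Given $r_0=i$, the number $z$ is an average of $C$ independent variables, each with mean $(Ax)_i$ and second moment $\|a_i\|^2\sum_{c:A_{i,c}\ne0}|x_c|^2\le\|a_i\|^2\|x\|^2$.
So $\E[y_0]=-\sum_i(Ax)_ia_i=-A^\dagger Ax$, and
\[
\E\|y_0\|^2=\AF^2\sum_i\E\big[|z|^2\mid r_0=i\big]
\le\AF^2\Big(\|Ax\|^2+\frac{\AF^2\|x\|^2}{C}\Big)\le2\AF^2\|A\|^2\|x\|^2.\qedhere
\]
\end{proof}

Let $\delta_t:=\E\|x^{(t)}-x^*\|^2$, and let $M_t:=\sum_{k=0}^B\E\|y_k\|^2$ for the terms drawn in step $t$.
Both expectations are over the whole run.

\begin{proposition}\label{prop:error}
For $\tau<t\le T$, we have $M_t\le\tau\mu^2\|x^*\|^2$ and $\delta_t\le\frac{\tau}{t}\|x^*\|^2$.
\end{proposition}

\begin{proof}
The bound on $\delta_t$ holds with equality at $t=\tau$.
Assume it for $t-1$.
Then $\E\|x^{(t-1)}\|^2\le2\|x^*\|^2+2\delta_{t-1}\le4\|x^*\|^2$, so Lemma~\ref{lem:moments}, $B\ge\beta$, and~\eqref{eq:tau} give
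\[
M_t\le\AF^2\|A\|^2\|x^*\|^2+8\AF^2\|A\|^2\|x^*\|^2\le\tau\mu^2\|x^*\|^2 .
\]
Write $\sum_{k=0}^By_k=A^\dagger b-A^\dagger Ax^{(t-1)}+\xi$.
Conditioned on the earlier steps, $\xi$ is the sum of the independent vectors $y_k$ minus their means.
It therefore has conditional mean zero, and $\E\|\xi\|^2\le M_t$.
Since $A^\dagger b=Hx^*$, the update reads
\[
t\,(x^{(t)}-x^*)=(tI-H/\mu)(x^{(t-1)}-x^*)+\xi/\mu .
\]
By~\eqref{eq:tau}, the operator $tI-H/\mu$ has norm at most $t-1$ on $V$.
Taking expected squared norms, the cross term vanishes and
\[
t^2\delta_t\le(t-1)^2\delta_{t-1}+M_t/\mu^2\le(t-1)\tau\|x^*\|^2+\tau\|x^*\|^2=t\tau\|x^*\|^2.\qedhere
\]
\end{proof}

\subsection{Time complexity analysis of sampling from a description}

\begin{lemma}[Rejection sampling, after {\cite[Proposition~4.3]{tang}}]\label{lem:sample}
Suppose we have $\SQ(A)$, a $d$-sparse description of $x\ne0$ with weight $W$, and a number $\Delta\ge W^2/\|x\|^2$.
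Then we have $\SQ(x)$ with $\mathcal{T}(x)=\mathcal{O}(d\Delta)$.
\end{lemma}

\begin{proof}
Let $u_1,u_2,\dots$ be the non-zero terms.
In one trial, pick $k$ with probability $\|u_k\|/W$, and use \textsc{Sample2} to pick $j$ with probability $|(u_k)_j|^2/\|u_k\|^2$.
Let $q_j$ be the overall probability of picking $j$.
By Cauchy--Schwarz,
\[
|x_j|^2\le\Big(\sum_k\|u_k\|\Big)\Big(\sum_k\frac{|(u_k)_j|^2}{\|u_k\|}\Big)=W^2q_j ,
\]
so we may accept $j$ with probability $|x_j|^2/(W^2q_j)$.
A trial takes $\mathcal{O}(d)$ time and outputs $j$ with probability $|x_j|^2/W^2$.
Thus an accepted index has exactly the required distribution, and a trial accepts with probability $\alpha:=\|x\|^2/W^2\ge1/\Delta$.

Run $\lceil10^4\Delta\rceil$ trials.
By Chebyshev's inequality, with probability at least $0.99$ the accepted fraction $\hat\alpha$ is within $\alpha/10$ of $\alpha$.
In that case the first accepted index answers \textsc{Sample}, and $W\sqrt{\hat\alpha}$ answers \textsc{Norm}.
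Finally, \textsc{Query} takes $\mathcal{O}(d)$ time, and $\Delta\ge1$ because $W\ge\|x\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The list never has more than $d:=(B+1)T$ terms.
Each step draws $B+C+1$ samples, computes $C$ entries of the iterate, and rescales the list, so the algorithm takes $\mathcal{O}(TCd)$ time.

Let $W$ be the weight of the final list.
Since $0\le\lambda\le\mu t$, rescaling does not increase the weight, so step $t$ adds at most $\frac1{\mu t}\sum_k\|y_k\|$ to it.
By Cauchy--Schwarz and Proposition~\ref{prop:error},
\[
\E[W]\le\sum_{t=\tau+1}^T\frac{\sqrt{(B+1)M_t}}{\mu t}\le\sqrt{(B+1)\tau}\,\ln(T/\tau)\,\|x^*\| .
\]
The same proposition gives $\delta_T\le\eps^2\|x^*\|^2/20$.
Applying Markov's inequality twice, with probability at least $0.9$ we have both
\[
\|x-x^*\|\le\eps\|x^*\|\qquad\text{and}\qquad W\le20\sqrt{(B+1)\tau}\,\ln(T/\tau)\,\|x^*\| .
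\]
Then $\|x\|\ge\|x^*\|/2$, so Lemma~\ref{lem:sample} applies with $\Delta:=1600(B+1)\tau\ln^2(T/\tau)$.
The stated bounds on the time $TCd$, the sparsity $d$, and the sampling cost $d\Delta$ follow by substituting
\[
B+1\lesssim1+\beta,\qquad C\lesssim\frac{\AF^2}{\|A\|^2},\qquad\tau\lesssim\frac{\AF^2\|A\|^2}{\mu^2},\qquad\frac T\tau\lesssim\frac1{\eps^2},
\]
where the bound on $\tau$ uses $\lambda\lesssim\AF\|A\|$.\qed

\appendix
\section{Bounds for the constant-step algorithm}\label{app}

Here we deduce~\eqref{eq:gst} for Algorithm~1 of~\cite{gst}, run with accuracy parameter $\gamma:=\eps/7$.
In our notation, that algorithm sets
\[
s:=\left\lceil\frac{800\AF^2\|b\|^2}{\mu^2\gamma^2\|x^*\|^2}\right\rceil,\qquad
\eta:=\frac{\gamma^2\mu}{32\AF^2\|A\|^2+16\lambda^2},\qquad
T:=\left\lceil\frac{\ln(8/\gamma^2)}{\eta\mu}\right\rceil .
\]
It draws $g:=y_1+\dots+y_s$ once, with $B=s$.
Starting from $x^{(0)}=0$, it then takes $T$ steps $x^{(t)}:=(1-\eta\lambda)x^{(t-1)}+\eta(g+y_0)$, with a fresh $y_0$ each time.
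The terms of $g$ are reused, so the list has at most $d:=s+T$ terms and the time is $\mathcal{O}(TCd)$.
These are the first two bounds in~\eqref{eq:gst}.

\paragraph{Error.}
Let $\hat x:=H^+g$.
By Lemma~\ref{lem:moments},
\[
\E\|\hat x-x^*\|^2\le\frac{\AF^2\|b\|^2}{s\mu^2}\le\frac{\gamma^2\|x^*\|^2}{800},
\]
so $\|\hat x-x^*\|\le\gamma\|x^*\|$ with probability at least $0.99$.
Now condition on $g$, and let $\hat\delta_t:=\E\|x^{(t)}-\hat x\|^2$.
The update is
\[
x^{(t)}-\hat x=(I-\eta H)(x^{(t-1)}-\hat x)+\eta\big(y_0+A^\dagger Ax^{(t-1)}\big),
\]
and $\eta\|H\|\le1$.
If $\hat\delta_{t-1}\le\|\hat x\|^2$, then Lemma~\ref{lem:moments} gives $\E\|y_0\|^2\le8\AF^2\|A\|^2\|\hat x\|^2$, and hence
\[
\hat\delta_t\le(1-\eta\mu)^2\hat\delta_{t-1}+\eta^2\,\E\|y_0\|^2\le(1-\eta\mu)\hat\delta_{t-1}+\eta\mu\,\frac{\gamma^2}{4}\|\hat x\|^2 .
\]
By induction, $\hat\delta_t\le\|\hat x\|^2$ for all $t$, and $\hat\delta_T\le(e^{-\eta\mu T}+\gamma^2/4)\|\hat x\|^2\le\gamma^2\|\hat x\|^2$.
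So $\|x^{(T)}-\hat x\|\le5\gamma\|\hat x\|$ with probability at least $0.96$.
The two events together give $\|x^{(T)}-x^*\|\le(5\gamma(1+\gamma)+\gamma)\|x^*\|\le\eps\|x^*\|$.

\paragraph{Sampling.}
Each step adds at most $\eta\sum_{k=0}^s\|y_k\|$ to the weight $W$.
By Cauchy--Schwarz and the second moments above, and since $\E\|\hat x\|\le2\|x^*\|$,
\[
\E[W]\le\eta T\big(\AF\|b\|+6\AF\|A\|\|x^*\|\big)\lesssim\frac{L\AF\|A\|}{\mu}\sqrt{1+\beta}\,\|x^*\| .
\]
With probability at least $0.95$, the weight is at most $20\,\E[W]$.
All three events therefore hold with probability at least $0.9$, and Lemma~\ref{lem:sample} then gives
\[
\mathcal{T}(x^{(T)})\lesssim\frac{\AF^4\|A\|^4}{\mu^4\eps^2}\,L^2(\beta+L)(1+\beta),
\]
which implies the third bound in~\eqref{eq:gst}.\qed

\end{document}
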